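\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cost}{\mathrm{cost}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{A Short Proof of the Sensitivity Sampling Bound for Coresets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\eps$-coreset is a weighted subset of the input on which every query has its original cost, up to a factor of $1\pm\eps$. A theorem of Braverman, Feldman, Lang, Statman and Zhou says that sensitivity sampling produces one with probability $1-\delta$ from $O(t\eps^{-2}(d\log t+\log(1/\delta)))$ samples, where $t$ is the total sensitivity and $d$ is a VC-dimension. The known proofs reduce it to the sampling theorem of Li, Long and Srinivasan, which is in turn proved by packing bounds and chaining.

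We give a direct proof, about two pages long and with explicit constants, that quotes only the Sauer--Shelah lemma. It uses no nets, no packing bound and no concentration inequality. The main step compares a Gaussian integral, the Wills functional, at the scales $\theta$ and $2\theta$ by means of the parallelogram law and the Cauchy--Schwarz inequality. The theorem of Li, Long and Srinivasan for finite domains is proved along the way.
\end{abstract}

\section{Introduction}
Many problems in machine learning ask for a query $q$, such as a set of centers or a subspace, that minimizes a sum of losses $f(p,q)$ over the points $p$ of a large set $P$. A coreset replaces this sum by a short weighted sum that is accurate for all queries at once, so that the optimization can be run on far fewer points.

The standard construction is \emph{sensitivity sampling}, due to Langberg and Schulman~\cite{LS10} and Feldman and Langberg~\cite{FL11}. The sensitivity of a point is the largest share of the cost that it contributes to any query. Points are drawn with probability proportional to an upper bound on their sensitivity, and are reweighted to make the estimate unbiased. The early analyses needed a number of samples quadratic in the sum $t$ of these upper bounds. Braverman, Feldman, Lang, Statman and Zhou~\cite{BFLSZ} lowered the dependence to $t\log t$; see also~\cite{FSS20,MSSW18}.

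The difficulty of that result lies in the theorem of Li, Long and Srinivasan~\cite{LLS01} on which it rests. A union bound over the behaviors of the queries on the sample loses a factor of $\log(1/\eps)$. To remove it, one bounds the sizes of packings~\cite{Dud78,Hau95}, approximates each function by a chain of increasingly accurate representatives, and controls each level of the chain by its own tail bound~\cite{Tal94,LLS01}. The simplest treatment we know, by Csik\'os and Mustafa~\cite{CM22}, makes this argument modular but keeps these components. In this paper we show that they can be replaced by one inequality.

\subsection{Our Contributions}
We give a new proof of the following theorem, whose terms are defined in Section~\ref{sec:prelim}. Put
\[
N_0(\eps,\delta)=\frac{50\,t}{\eps^2}\left(2d\ln(16t)+\ln\frac{8}{\delta}\right).
\]

\begin{theorem}\label{thm:main}
Let $(P,w,Q,f)$ be a query space with $f\ge0$. Let $m(p)$ be at least the sensitivity of $p$, and let $t\ge\max\{1,\sum_{p}m(p)\}$. Let $\mu$ be a distribution on $P$ with $\mu(p)\ge m(p)/t$, with respect to which the query space has dimension $d$. If $\eps,\delta\in(0,1)$ and $N\ge N_0(\eps,\delta)$, then $N$ independent draws from $\mu$, with each drawn point $p$ given the weight $w(p)/(N\mu(p))$, form an $\eps$-coreset with probability at least $1-\delta$.
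\end{theorem}

This is the bound $O(t\eps^{-2}(d\log t+\log(1/\delta)))$ of~\cite[Theorem~1.1]{BFLSZ}, where as usual $t\ge2$ and $d\ge1$ in the asymptotic notation. We also prove the additive form for losses of either sign, which is how the theorem is restated in~\cite[Section~2.2]{BFLSZ}; see Theorem~\ref{thm:general}. As in~\cite{MSSW18}, sensitivities are normalized by the cost and the dimension refers to the reweighted loss. The definitions printed in~\cite{BFLSZ} omit these two conventions, and Section~\ref{sec:conventions} shows that the theorem is false without them.

Our analysis follows a single quantity $W(\theta)$. Record each query as the vector of its rescaled losses on $n$ points, multiply these vectors by $\theta$, and center a standard Gaussian density at each. Then $W(\theta)$ is the integral of the pointwise maximum of these densities. We prove the \emph{doubling inequality}
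\[
W(\theta)\le B\sqrt{W(2\theta)},
\]
where $B$ bounds the number of ways in which the vectors can answer $\lceil n\theta^2/2\rceil$ threshold questions. The Sauer--Shelah lemma supplies $B$, and because of the square root the inequality can be iterated. One application of Jensen's inequality shows that $W(\eps/5)$ bounds an exponential moment of the worst sampling error, and Markov's inequality ends the proof. Figure~\ref{fig:compare} compares this with the earlier arguments.

\begin{figure}[!htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{0.64\textwidth}|}\hline
Proof & Steps\\\hline
Li, Long, Srinivasan~\cite{LLS01} & Symmetrization; Haussler's packing theorem; chaining, with a tail bound at each level.\\\hline
Csik\'os, Mustafa~\cite{CM22} & Sauer--Shelah; Chernoff's bound; a weaker sampling theorem, by induction; a packing lemma derived from it; chaining, with a tail bound at each level; composition of two samples.\\\hline
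This paper & Sauer--Shelah; the doubling inequality, iterated; symmetrization; Markov's inequality.\\\hline
\end{tabular}
\caption{Three proofs of the sampling theorem that underlies Theorem~\ref{thm:main}.}
\label{fig:compare}
\end{figure}

\paragraph{Earlier Ideas.}
The integral $W$ is the Wills functional~\cite{Wil73,Had75}, which Vitale~\cite{Vit96} connected to Gaussian processes. Mourtada~\cite{Mou23} characterized it for arbitrary sets by covering numbers and local Gaussian widths. With packing bounds and chaining, his result implies our Lemma~\ref{lem:doubling} up to constants in the exponent. Pathak and Zhivotovskiy~\cite{PZ26} use the functional to bound Gaussian widths of convex sets. Closest to our use of it is the work of Block, Rakhlin and Shetty~\cite{BRS24}, who bound relative deviations by the Wills functional. Our Lemma~\ref{lem:sym} is a variant of their bound for independent samples, and of the symmetrization arguments of~\cite{VC71,LRS15}. Separating vectors by random coordinates is Dudley's idea~\cite{Dud78}, and passing from ranges to losses by integrating over thresholds is the standard reduction~\cite{FL11,FSS20}. The part that is new, to our knowledge, is the doubling inequality and its proof from two independent maximizers.

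\subsection{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, and $\varphi(y)=(2\pi)^{-n/2}e^{-\|y\|^2/2}$ for the standard Gaussian density on $\R^n$.

\begin{definition}[Query Space and Coreset]
A \emph{query space} $(P,w,Q,f)$ consists of a finite set $P$, weights $w:P\to[0,\infty)$, a set $Q$ of queries, and a loss $f:P\times Q\to\R$. Put $\cost(q)=\sum_{p\in P}w(p)f(p,q)$, and let $\cost_S(q)$ be the corresponding sum over a weighted multiset $S$ of points of $P$. For $f\ge0$, we call $S$ an \emph{$\eps$-coreset} if $|\cost_S(q)-\cost(q)|\le\eps\,\cost(q)$ for all $q\in Q$.
\end{definition}

In~\cite{BFLSZ} only the queries in a subset $Q(S)\subseteq Q(P)$ have to be approximated; taking $Q=Q(P)$ covers this. Measuring the error against $\cost_S(q)$, as the definition there does, changes $\eps$ by a factor of at most $2$.

\begin{definition}[Sensitivity]
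For $f\ge0$, the \emph{sensitivity} of $p$ is the supremum of $w(p)f(p,q)/\cost(q)$ over the queries of positive cost, or $0$ if there are none.
\end{definition}

In our theorems a point with $\mu(p)=0$ contributes nothing to any cost, so we delete such points.

\begin{definition}[Dimension]
The \emph{VC-dimension} of a set family is the largest size of a set $T$ such that every subset of $T$ is the intersection of $T$ with a member of the family. The \emph{dimension} of $(P,w,Q,f)$ with respect to $\mu$ is the VC-dimension of the \emph{ranges}
\[
\{p\in P: w(p)f(p,q)/\mu(p)\le r\},\qquad q\in Q,\ r\in\R.
\]
\end{definition}

\begin{definition}[Pseudo-dimension]
A \emph{test} is a pair $(p,r)$ of a point and a real number. A function $g$ \emph{passes} it if $g(p)>r$. The \emph{pseudo-dimension} of a class of functions is the VC-dimension of the sets of tests that its members pass. Vectors in $\R^n$ are regarded as functions on $[n]$.
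\end{definition}

The indicator functions of a set family have pseudo-dimension equal to its VC-dimension, and so do the indicator functions of the complements. The one result we quote is the following.

\begin{lemma}[Sauer--Shelah~\cite{Sau72,She72}]
The members of a set family of VC-dimension at most $d$ have at most $\sum_{j\le d}\binom kj$ distinct intersections with any set of at most $k$ elements.
\end{lemma}

Hence, for every $\lambda\ge1$, the number of pass/fail patterns that a class of pseudo-dimension at most $d$ produces on $k$ given tests is at most
\begin{equation}\label{eq:sauer}
\sum_{j\le d}\binom kj\le\lambda^d\sum_{j=0}^k\binom kj\lambda^{-j}=\lambda^d(1+1/\lambda)^k.
\end{equation}

\section{Sensitivity Sampling}
In this section we analyze the usual sampling procedure, Algorithm~\ref{alg:sample}. We first prove a sampling theorem for functions with values in $[0,1]$, and then apply it to the reweighted losses.

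\begin{algorithm}[!htb]
\caption{Sensitivity sampling~\cite{LS10,FL11}}\label{alg:sample}
\KwIn{A weighted set $(P,w)$, a distribution $\mu$ with $\mu(p)\ge m(p)/t$, and a size $N$.}
Draw $x_1,\dots,x_N$ independently from $\mu$\;
\Return the multiset $S=\{x_1,\dots,x_N\}$, where $x_i$ has weight $w(x_i)/(N\mu(x_i))$\;
\end{algorithm}

\subsection{Sample Complexity of Learning}
For a finite nonempty set $A\subset\R^n$ and $\theta>0$, define the Wills functional
\begin{equation}\label{eq:wills}
W_A(\theta)=\int_{\R^n}\max_{a\in A}\varphi(y-\theta a)\,dy
=\E\max_{a\in A}\exp\left(\theta\langle\xi,a\rangle-\frac{\theta^2}{2}\|a\|^2\right),
\end{equation}
where $\xi$ has density $\varphi$. The two expressions agree by expanding $\|y-\theta a\|^2$, and the first shows that $1\le W_A(\theta)\le|A|$.

\begin{lemma}[Doubling]\label{lem:doubling}
If $A\subset[0,1]^n$ has pseudo-dimension at most $d$, then for all $\theta>0$ and $\lambda\ge1$,
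\[
W_A(\theta)\le4(4\lambda)^{2d}e^{n\theta^2/\lambda}.
\]
\end{lemma}
\begin{proof}
Write $W=W_A$ and $B=2\lambda^de^{n\theta^2/(2\lambda)}$. Let $a(y)\in A$ maximize $\varphi(y-\theta a)$, with ties broken by a fixed order. Let $Y$ have density $\varphi(y-\theta a(y))/W(\theta)$, and let $a$ and $b$ be independent copies of $a(Y)$. We estimate
\[
J=\E\,e^{-\theta^2\|a-b\|^2/2}
\]
from both sides.

\paragraph{Upper bound on $J$.}
By the parallelogram law, $\varphi(u)e^{-\|v\|^2/2}=\sqrt{\varphi(u+v)\varphi(u-v)}$. Taking $u=y-\theta a(y)$ and $v=\theta(a(y)-b)$ gives
\[
W(\theta)\,J=\E_b\int_{\R^n}\sqrt{\varphi(y-\theta b)\;\varphi(y+\theta b-2\theta a(y))}\;dy\le\sqrt{W(2\theta)}.
\]
The inequality is Cauchy--Schwarz for each fixed $b$. The first factor under the root has integral $1$. The second is at most $\max_{c\in A}\varphi(y+\theta b-2\theta c)$, which has integral $W(2\theta)$ by a translation of $y$.

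\paragraph{Lower bound on $J$.}
Draw $k=\lceil n\theta^2/2\rceil$ tests uniformly from $[n]\times[0,1]$, independently of each other and of $a,b$. Given $a$ and $b$, each test separates them with probability $\frac1n\sum_i|a_i-b_i|\ge\frac1n\|a-b\|^2$. So $a$ and $b$ have the same pass/fail pattern with probability at most $\E\,e^{-k\|a-b\|^2/n}\le J$.

Given the tests instead, the two patterns are independent and identically distributed, and by~\eqref{eq:sauer} they take at most $\lambda^d(1+1/\lambda)^k\le B$ values. They therefore coincide with probability at least $1/B$. Thus $J\ge1/B$.

\paragraph{Iteration.}
The two bounds give the doubling inequality
\begin{equation}\label{eq:doubling}
W(\theta)\le B\sqrt{W(2\theta)}.
\end{equation}
Replacing $(\theta,\lambda)$ by $(2^j\theta,4^j\lambda)$ replaces $B$ by $4^{jd}B$. Using~\eqref{eq:doubling} for $j=0,\dots,\ell-1$, and then $W(2^\ell\theta)\le|A|$, we get
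\[
W(\theta)\le|A|^{2^{-\ell}}\prod_{j=0}^{\ell-1}\left(4^{jd}B\right)^{2^{-j}}.
\]
Since $\sum_{j\ge0}2^{-j}=\sum_{j\ge0}j2^{-j}=2$, the right side tends to $4^{2d}B^2$, which is the claimed bound.
\end{proof}

We next relate $W$ to sampling. Let $x=(x_1,\dots,x_N)$ be independent draws from a distribution $\mu$ on the finite set $P$. For $g:P\to[0,1]$, write $\bar g=\sum_p\mu(p)g(p)$ for its mean and $\hat g=\frac1N\sum_ig(x_i)$ for its sample mean, and put
\[
D_\pm(g)=N\left(\pm\frac{\theta}{\sqrt\pi}(\hat g-\bar g)-\frac{\theta^2}{2}(\hat g+\bar g)\right).
\]

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $\G$ be a finite nonempty class of functions $P\to[0,1]$. Let $z_1,\dots,z_{2N}$ be independent draws from $\mu$, and let $A=\{(g(z_1),\dots,g(z_{2N})):g\in\G\}$. Then for $\theta>0$ and either sign,
\[
\E\max_{g\in\G}e^{D_\pm(g)}\le\E\,W_A(\theta).
\]
\end{lemma}
\begin{proof}
Give each $z_j$ an independent standard Gaussian label $\xi_j$. In the pair $z_{2i-1},z_{2i}$, call the point with the larger label $x_i$ and the other point $x_i'$. For fixed labels this only permutes the $z_j$, so the points $x_i,x_i'$ are independent draws from $\mu$ and are independent of the labels. The larger label of a pair has mean $\frac12\E|\xi_1-\xi_2|=1/\sqrt\pi$, and the smaller has mean $-1/\sqrt\pi$. Therefore
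\[
D_+(g)=\E\Bigg[\sum_{j=1}^{2N}\Big(\theta\xi_j-\frac{\theta^2}{2}\Big)g(z_j)\;\Bigg|\;x\Bigg].
\]
By Jensen's inequality and $g\ge g^2$,
\[
\E\max_{g\in\G}e^{D_+(g)}\le\E\max_{g\in\G}\exp\Bigg(\theta\sum_{j}\xi_jg(z_j)-\frac{\theta^2}{2}\sum_jg(z_j)^2\Bigg)=\E\,W_A(\theta).
\]
For $D_-$, let $x_i$ be the point with the smaller label.
\end{proof}

\begin{theorem}\label{thm:sample}
Let $\G$ be a class of functions $P\to[0,1]$ of pseudo-dimension at most $d$. Let $t\ge1$, $\eps,\delta\in(0,1)$ and $N\ge N_0(\eps,\delta)$. With probability at least $1-\delta$, every convex combination $g$ of members of $\G$ satisfies
\[
|\hat g-\bar g|\le\eps\max\{\bar g,1/t\}.
\]
\end{theorem}
\begin{proof}
We may assume that $\G$ is finite, since there are finitely many samples and each failure is witnessed by finitely many members of $\G$. Put $\theta=\eps/5$. Suppose that $g$ violates the bound, so that $\Delta=|\hat g-\bar g|$ and $M=\max\{\bar g,1/t\}$ satisfy $\Delta>5\theta M$. Using $\sqrt\pi\le2$, $\hat g+\bar g\le\Delta+2M$ and $1-\theta\ge4/5$, we get for one of the two signs
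\[
\frac{D_\pm(g)}{N}\ge\frac\theta2(1-\theta)\Delta-\theta^2M\ge\theta^2M\ge\frac{\theta^2}{t}.
\]
As $D_\pm$ is linear in $g$, some member of $\G$ also has $D_\pm\ge N\theta^2/t$. The set $A$ of Lemma~\ref{lem:sym} has pseudo-dimension at most $d$, because the test $(j,r)$ on $A$ is the test $(z_j,r)$ on $\G$. By Markov's inequality for each sign, Lemma~\ref{lem:sym}, and Lemma~\ref{lem:doubling} with $n=2N$ and $\lambda=4t$, the probability of a violation is at most
\[
2\cdot e^{-N\theta^2/t}\cdot4(16t)^{2d}e^{N\theta^2/(2t)}=8(16t)^{2d}e^{-N\eps^2/(50t)}\le\delta.\qedhere
\]
\end{proof}

\subsection{Reduction to \texorpdfstring{$\eps$}{epsilon}-Coresets}
It remains to write each reweighted loss as an average of indicator functions.

\begin{theorem}[Theorem~\ref{thm:main}, General Form]\label{thm:general}
Let $(P,w,Q,f)$ be a query space, let $m(p)\ge\sup_qw(p)|f(p,q)|$, and let $t\ge\max\{1,\sum_pm(p)\}$. Let $\mu(p)\ge m(p)/t$, let $d$ be the dimension with respect to $\mu$, and let $\eps,\delta\in(0,1)$. Suppose that $N\ge N_0(\eps/2,\delta/2)$, or that $f\ge0$ and $N\ge N_0(\eps,\delta)$. Then with probability at least $1-\delta$, the output $S$ of Algorithm~\ref{alg:sample} satisfies
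\[
|\cost_S(q)-\cost(q)|\le\eps\max\Big\{1,\sum_{p\in P}w(p)|f(p,q)|\Big\}\qquad\text{for all }q\in Q.
\]
\end{theorem}
\begin{proof}
Put $g_q(p)=w(p)f(p,q)/(t\mu(p))$. Then $|g_q|\le1$, $t\bar g_q=\cost(q)$ and $t\hat g_q=\cost_S(q)$. The positive and negative parts of $g_q$ are
\[
g_q^+=\int_0^1\mathbf 1[g_q>r]\,dr,\qquad g_q^-=\int_0^1\mathbf 1[g_q<-r]\,dr.
\]
Since $P$ is finite, $g_q^+$ is a finite convex combination of indicators of complements of ranges, and $g_q^-$ is a finite convex combination of indicators of ranges. Both classes of indicators have pseudo-dimension $d$.

If $f\ge0$, apply Theorem~\ref{thm:sample} to the first class and multiply by $t$. In general, apply it to each class with parameters $\eps/2$ and $\delta/2$, add the two errors, and multiply by $t$. This gives the claim because $g_q^+$ and $g_q^-$ each have mean at most $\frac1t\sum_pw(p)|f(p,q)|$.
\end{proof}

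\begin{proof}[Proof of Theorem~\ref{thm:main}]
Queries of cost zero are estimated exactly. For every other query, replace $f(\cdot,q)$ by $f(\cdot,q)/\cost(q)$. This creates no new ranges, makes every cost equal to $1$, and makes $\sup_qw(p)f(p,q)$ the sensitivity of $p$. Apply Theorem~\ref{thm:general} and multiply back by $\cost(q)$.
\end{proof}

Theorem~\ref{thm:general} also holds when $d$ is the pseudo-dimension of $\{f(\cdot,q):q\in Q\}$, which involves neither $w$ nor $\mu$. In that case $\{g_q^+\}$ and $\{g_q^-\}$ have pseudo-dimension at most $d$, and Theorem~\ref{thm:sample} applies to them directly.

\paragraph{Intuition for the Doubling Inequality.}
One can view $W_A(\theta)$ as a count of $A$ in which vectors much closer than $1/\theta$ are nearly identified. The trivial estimate $W_A(\theta)\le|A|$ is the union bound. For indicator functions it counts patterns on all $2N$ points, and the resulting $d\log N$ is the source of the unwanted $\log(1/\eps)$. Vectors at distance $1/\theta$ are already told apart by about $N\theta^2$ random tests, and for our parameters this number does not depend on $\eps$. Inequality~\eqref{eq:doubling} says that what these tests miss costs only a factor of $\sqrt{W_A(2\theta)}$. The proof thus still passes through all dyadic scales, as chaining does, but it carries only one number from each scale to the next.

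\section{Applications}
Theorem~\ref{thm:sample} contains two classical results, for finite domains and with explicit constants. Taking $t=1/\nu$ and $\eps=\alpha$ gives the theorem of Li, Long and Srinivasan~\cite{LLS01}, in the form of a relative approximation~\cite{HS11}.

\begin{corollary}
Let $\G$ be a class of functions $P\to[0,1]$ of pseudo-dimension $d$, and let $\alpha,\nu,\delta\in(0,1)$. If $N\ge\frac{50}{\alpha^2\nu}\left(2d\ln\frac{16}{\nu}+\ln\frac8\delta\right)$, then with probability at least $1-\delta$ every $g\in\G$ satisfies $|\hat g-\bar g|\le\alpha\max\{\bar g,\nu\}\le\alpha(\hat g+\bar g+\nu)$.
\end{corollary}

Taking $t=1$ gives the optimal uniform convergence bound for VC classes~\cite{Tal94}.

\begin{corollary}
Let $\eps,\delta\in(0,1)$ and $N\ge(278d+50\ln(8/\delta))/\eps^2$. With probability at least $1-\delta$, a sample of size $N$ estimates the measure of every set in a given family of VC-dimension $d$ to within $\eps$.
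\end{corollary}

\section{Necessity of the Conventions}\label{sec:conventions}
The two examples below explain the form in which we state the theorem. The proof does not depend on them.

\paragraph{The Ranges Must Be Reweighted.}
The ranges in~\cite{BFLSZ} are built from the sets $\{p:f(p,q)\le r\}$.\footnote{As printed, the definition there also intersects these sets with arbitrary subsets of $P$. For a fixed set of queries this makes the dimension equal to $|P|$, and our theorems cover that reading, since $d\le|P|$.} The VC-dimension of these sets does not control the size of a coreset. Let $P=[n]$, $Q=\{1,2\}^n$, $w(p)=4^{-p}$ and $f(p,q)=4^pq_p$. Each $f(\cdot,q)$ is increasing, so the sets are initial segments and have VC-dimension $1$. Since $\cost(q)=\sum_pq_p\ge n$, every sensitivity is at most $2/n$, and we may take $t=2$.

Now let $S$ be any weighted set of at most $n/2$ points. It gives the same value to the all-ones query and to the query that equals $1$ on $S$ and $2$ elsewhere. Their true costs are $n$ and at least $3n/2$, so $S$ is not an $\eps$-coreset for any $\eps<1/5$. Replacing each $p$ by $4^{n-p}$ copies of weight one gives an unweighted example.

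\paragraph{The Loss Must Be Normalized.}
The restatement in~\cite{BFLSZ} claims an additive error of $\eps$. Theorem~\ref{thm:general} gives exactly this when $\sum_pw(p)|f(p,q)|\le1$, as holds for a nonnegative loss divided by its cost. Without such a condition the claim fails. Let $P=Q=\{1,2\}$ and $w\equiv1$, and let $f(p,q)$ be $t/2$ if $p=q$ and $0$ otherwise. With $m\equiv t/2$, the distribution $\mu$ is uniform and $d=2$. The estimate $\cost_S(1)$ is $t/N$ times a binomial variable with parameters $N$ and $1/2$, so its standard deviation is $t/(2\sqrt N)$. For fixed $\eps$ and $N=\Theta(t\log t)$, the central limit theorem shows that the error exceeds $\eps$ with probability tending to $1$ as $t\to\infty$.

\end{document}
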